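\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Harm[1]{\mathscr{D}^0_{#1}}
\newcommand\sD{\mathsf{D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\wt{wt}

\title[Harmonic Weight Enumerators and Affine Substitutions]
 {Harmonic Weight Enumerators \\ and Affine Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bachoc's generalized MacWilliams identity for harmonic weight
enumerators by a single substitution. The Fourier transform that enters
the identity is, up to an explicit factor, the value of the harmonic
polynomial at a point whose coordinates take only two values. That point
is a multiple of a sign vector plus a multiple of the all-ones vector,
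and a discrete harmonic polynomial is unchanged by the second summand.
The proof needs no representation theory, induction, or binomial
identities, and it works over every finite field.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Poisson summation relates the theta function of a lattice to that of the
dual lattice, and the weight enumerator of a code to that of the dual
code. Both relations persist when the terms are weighted by a harmonic
polynomial. For a linear code $C\subseteq\F_2^n$ and a discrete harmonic
polynomial~$Q$, a notion due to Delsarte~\cite{Del78}, the weighted sum is
the \emph{harmonic weight enumerator}
\begin{equation}\label{eq:hwe}
W_{C,Q}(x,y) := \sum_{c\in C} Q(c)\, x^{n-\wt(c)} y^{\wt(c)}.
\end{equation}
The generalized MacWilliams identity of Bachoc~\cite{Bac99} expresses
$W_{C,Q}$ in terms of $W_{C^\perp,Q}$. It is the central theorem of the
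paper of Elkies and Kominers~\cite{EK13}, and underlies their applications
to $t$-designs and to configurations of extremal Type~II codes.

Several proofs are known. Bachoc's rests on a combinatorial lemma that
evaluates sums of coefficients of a harmonic polynomial, sorted by
intersection size with a given set. Elkies and Kominers use an action
of~$\mathfrak{sl}_2$ on a tensor power: they find the leading term of a
Fourier transform by induction on the degree, and then conjugate the
$\mathfrak{sl}_2$ operators to exclude lower terms. More recent proofs,
which also reach more general enumerators, pass through harmonic Tutte
polynomials and a version of Greene's theorem \cite{CMO23,BCIMT24}, or
through a double count involving shortened codes~\cite{CT26}. Each of these
three uses Bachoc's lemma, or a consequence of it, together with further
binomial summations.

Our proof follows \cite{Bac99,EK13} in reducing the identity to a Fourier
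transform by Poisson summation. It departs from them in regarding the
transform as a \emph{value} of the given polynomial at a point off the
cube~$\{\pm1\}^n$. Harmonicity says exactly that the polynomial is
invariant under translation along $(1,\ldots,1)$, as Filmus and Mossel
note in another context \cite[Lemma~3.4]{FM19}. One translation and one
rescaling return the point to the cube, and this proves the theorem.
The ingredients are all known, but to our knowledge they have not been
combined in this way before.

Section~\ref{sec:prelim} gives the definitions and proves the two
elementary facts that we need. Section~\ref{sec:main} states and proves the
identity, and compares the proof with the earlier ones.
Section~\ref{sec:Fq} repeats the computation over~$\F_q$.

\section{Binary Codes and Discrete Harmonic Polynomials}\label{sec:prelim}

\subsection{Dual Codes and Poisson Summation}
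For $u,v\in\F_2^n$, write $\wt(v)$ for the number of nonzero coordinates
of~$v$, and set $(u,v):=\sum_j u_jv_j$. A \emph{binary linear code} is a
subspace $C\subseteq\F_2^n$, and its \emph{dual} $C^\perp$ consists of the
$u$ with $(u,c)=0$ for all $c\in C$. Throughout, $x$ and $y$ are
indeterminates. The \emph{Fourier transform} of a function
$f:\F_2^n\to\C(x,y)$ is
\[
\hat f(u) := \sum_{v\in\F_2^n} (-1)^{(u,v)} f(v).
\]
The character $u\mapsto(-1)^{(u,v)}$ of $C^\perp$ is trivial precisely when
$v\in C^{\perp\perp}=C$. Its sum over $C^\perp$ is therefore $|C^\perp|$
for $v\in C$ and zero otherwise. Summing $\hat f$ over $C^\perp$ thus gives
the classical \emph{Poisson summation formula}
\begin{equation}\label{eq:poisson}
\sum_{c\in C} f(c) = \frac{1}{|C^\perp|}\sum_{u\in C^\perp}\hat f(u).
\end{equation}

\subsection{Discrete Harmonic Polynomials}
Let $\sD:=\sum_{j=1}^n\partial/\partial z_j$. We call a homogeneous
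multilinear polynomial
\begin{equation}\label{eq:P}
P(z_1,\ldots,z_n)
 = \sum_{\substack{S\subseteq\{1,\ldots,n\}\\ |S|=d}} a_S\prod_{j\in S}z_j
\qquad (a_S\in\C)
\end{equation}
\emph{harmonic of degree~$d$} if $\sD P=0$. The space $\Harm{d}$ of
\emph{discrete harmonic polynomials of degree~$d$} consists of the functions
\begin{equation}\label{eq:Q}
Q(v) = P\bigl((-1)^{v_1},\ldots,(-1)^{v_n}\bigr)
\end{equation}
on $\F_2^n$ that arise from such~$P$.\footnote{
 This is the space $\Harm{d}$ of \cite[Section~4.1]{EK13}. It is defined
 there as the kernel of a sum of $n$ operators, the $j$-th of which acts
 on the $j$-th coordinate by $(-1)^{v_j}\mapsto1$ and $1\mapsto0$, that
 is, as $\partial/\partial z_j$. The function $Q$ determines~$P$ because
 distinct multilinear monomials give distinct characters of~$\F_2^n$.}

\begin{lemma}[{cf.\ \cite[Lemma~3.4]{FM19}}]\label{lem:affine}
If $P$ is harmonic of degree~$d$, then
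\begin{equation}\label{eq:affine}
P(\alpha z_1+\beta,\ldots,\alpha z_n+\beta)=\alpha^d\,P(z_1,\ldots,z_n)
\end{equation}
as polynomials in $\alpha,\beta,z_1,\ldots,z_n$.
\end{lemma}

\begin{proof}
The derivative of the left-hand side with respect to $\beta$ is
$(\sD P)(\alpha z_1+\beta,\ldots,\alpha z_n+\beta)=0$. We may therefore set
$\beta=0$, and then \eqref{eq:affine} is the homogeneity of~$P$.
\end{proof}

\section{The Generalized MacWilliams Identity}\label{sec:main}

\begin{theorem}[Bachoc \cite{Bac99}]\label{thm:main}
Let $C\subseteq\F_2^n$ be a linear code and let $Q\in\Harm{d}$. Then
\begin{equation}\label{eq:main}
W_{C,Q}(x,y)=\left(-\frac{xy}{x^2-y^2}\right)^{d}\cdot
 \frac{2^{\frac n2+d}}{|C^\perp|}\cdot
 W_{C^\perp,Q}\left(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\right).
\end{equation}
\end{theorem}

We have stated the identity in the form of \cite[Theorem~5.1]{EK13}.

\begin{proof}
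Let $P$ be the polynomial attached to $Q$ by~\eqref{eq:Q}, and set
$f(v):=Q(v)\,x^{n-\wt(v)}y^{\wt(v)}$. Fix $u\in\F_2^n$ and write
$\eps_j:=(-1)^{u_j}$. For each monomial of~\eqref{eq:P}, the sum over $v$
defining $\hat f(u)$ is a product of sums over the separate coordinates.
The $j$-th factor is $x-\eps_jy$ if $j\in S$, and $x+\eps_jy$ if not. Hence
\begin{align}
\hat f(u)
 &=\sum_{S}a_S\prod_{j\in S}(x-\eps_jy)\prod_{j\notin S}(x+\eps_jy)
 \nonumber\\
 &=P\left(\frac{x-\eps_1y}{x+\eps_1y},\ldots,
          \frac{x-\eps_ny}{x+\eps_ny}\right)\prod_{j=1}^n(x+\eps_jy).
\label{eq:value}
\end{align}
Since $\eps_j^2=1$, we have
\begin{equation}\label{eq:alphabeta}
\frac{x-\eps_jy}{x+\eps_jy}=\frac{(x-\eps_jy)^2}{x^2-y^2}=\alpha\eps_j+\beta,
\quad\text{where}\quad
\alpha:=\frac{-2xy}{x^2-y^2},\quad \beta:=\frac{x^2+y^2}{x^2-y^2}.
\end{equation}
By Lemma~\ref{lem:affine}, the value of $P$ in \eqref{eq:value} is
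$\alpha^dP(\eps_1,\ldots,\eps_n)=\alpha^dQ(u)$. Thus
\[
\hat f(u)=\alpha^d\,Q(u)\,(x+y)^{n-\wt(u)}(x-y)^{\wt(u)},
\]
and \eqref{eq:poisson} becomes
\[
W_{C,Q}(x,y)=\frac{\alpha^d}{|C^\perp|}\,W_{C^\perp,Q}(x+y,x-y).
\]
This is \eqref{eq:main}, because $W_{C^\perp,Q}$ is homogeneous of
degree~$n$.
\end{proof}

\subsubsection*{Remarks}
Equation~\eqref{eq:value} uses only multilinearity. It is a formal version
of a fact familiar in the analysis of Boolean functions~\cite{OD14}: the
mean of a multilinear polynomial in independent random variables is its
value at their means.

If $P$ has the form \eqref{eq:P} but is not assumed harmonic, then by
Taylor's formula the value of $P$ in \eqref{eq:value} is
\[
\sum_{k=0}^d\frac{\alpha^{d-k}\beta^k}{k!}\,(\sD^kP)(\eps_1,\ldots,\eps_n).
\]
The induction in \cite[Lemma~5.2]{EK13} finds the term $k=0$ of this sum.
The conjugation argument that follows it
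\cite[Lemma~5.3--Proposition~5.5]{EK13} shows that the other terms vanish
for harmonic~$P$. The substitution~\eqref{eq:alphabeta} replaces both steps.

Bachoc's combinatorial lemma \cite[Lemma~2.1]{Bac99} states that
\[
\sum_{|S\cap J|=i}a_S=(-1)^{d-i}\binom di\sum_{S\subseteq J}a_S
\]
for harmonic $P$ and every $J\subseteq\{1,\ldots,n\}$. This is the
coefficient of $t^i$ in \eqref{eq:affine} when $z$ is the indicator vector
of~$J$ and $(\alpha,\beta)=(t-1,1)$. The combinatorial proofs thus use
translation invariance one coefficient at a time. Because
\eqref{eq:value} keeps $P$ whole, we never have to compute these
coefficients or sum them again.

Finally, regard $v\in\F_2^n$ as a vector of integers $0$ and~$1$, and let
$\bar v$ be its complement. Then $(-1)^{v_j}=1-2v_j=2\bar v_j-1$, so
Lemma~\ref{lem:affine} gives
\[
Q(v)=(-2)^dP(v)=2^dP(\bar v).
\]
Hence \eqref{eq:hwe} agrees up to a constant factor with Bachoc's
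enumerator, which has $P(c)$ in place of~$Q(c)$. Moreover, $P$ vanishes at
every point with fewer than $d$ nonzero coordinates, so $Q(v)=0$ unless
$d\le\wt(v)\le n-d$. This recovers the companion statement that $(xy)^d$
divides $W_{C,Q}(x,y)$ \cite[Corollary~5.6]{EK13}.

\section{Codes over Arbitrary Finite Fields}\label{sec:Fq}

Behind \eqref{eq:alphabeta} is the fact that every function on a set of two
numbers is affine. The argument therefore applies over any finite field,
provided that the weighting depends only on which coordinates vanish. For
$v\in\F_q^n$, let $s(v)\in\{0,1\}^n$ be the indicator vector of the support
of~$v$. For a linear code $C\subseteq\F_q^n$, define $C^\perp$ as before
and set
\[
V_{C,P}(x,y):=\sum_{c\in C}P(s(c))\,x^{n-\wt(c)}y^{\wt(c)}.
\]

\begin{theorem}[Bachoc \cite{Bac01}; Tanabe \cite{Tan01}]\label{thm:Fq}
Let $C\subseteq\F_q^n$ be a linear code and let $P$ be harmonic of
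degree~$d$. Then
\[
V_{C,P}(x,y)=\left(\frac{-qxy}{(x+(q-1)y)(x-y)}\right)^{d}\cdot
 \frac1{|C^\perp|}\cdot V_{C^\perp,P}\bigl(x+(q-1)y,\,x-y\bigr).
\]
\end{theorem}

\begin{proof}
Choose a nontrivial additive character $\chi$ of~$\F_q$, and define
$\hat f$ with $\chi((u,v))$ in place of $(-1)^{(u,v)}$. Then
\eqref{eq:poisson} holds with the same proof. Take
$f(v):=P(s(v))\,x^{n-\wt(v)}y^{\wt(v)}$, fix $u\in\F_q^n$, and put
$\eps_j:=\sum_{b\in\F_q\setminus\{0\}}\chi(u_jb)$. This equals $q-1$ if
$u_j=0$, and $-1$ otherwise. Factoring over the coordinates gives
\begin{align*}
\hat f(u)
 &=\sum_Sa_S\prod_{j\in S}(\eps_jy)\prod_{j\notin S}(x+\eps_jy)\\
 &=P\left(\frac{\eps_1y}{x+\eps_1y},\ldots,\frac{\eps_ny}{x+\eps_ny}\right)
  \prod_{j=1}^n(x+\eps_jy).
\end{align*}
The $j$-th argument of $P$ is $\alpha\,s(u)_j+\beta$, where now
\[
\beta:=\frac{(q-1)y}{x+(q-1)y},\qquad
\alpha:=\frac{-y}{x-y}-\beta=\frac{-qxy}{(x+(q-1)y)(x-y)}.
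\]
Lemma~\ref{lem:affine} yields
$\hat f(u)=\alpha^dP(s(u))\,(x+(q-1)y)^{n-\wt(u)}(x-y)^{\wt(u)}$,
and \eqref{eq:poisson} finishes the proof.
\end{proof}

\end{document}
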